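# Individually Fair $k$-Clustering: A Short Rounding Proof and a Corrected Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakrabarty and Negahbani (2021) state that individually fair $k$-clustering with the $\ell_p$ objective has an efficient $(8,2^{1+2/p})$-approximation for every $p$. We show that this statement is false unless P = NP: for every large fixed $p$, the cost factor $2^{1+2/p}$ is NP-hard to achieve, even without fairness constraints. We then give a short proof of a corrected theorem, an $(8,2^{2+1/p})$-approximation within the stated running time. For $p=1$ this is exactly their guarantee, and for every other $p$ it is within a factor of two of it. The algorithm has four steps and never modifies the LP solution.

## 1 Introduction

A clustering can be cheap in total and still leave some clients far from every center. Jung, Kannan and Lutz [JKL20] therefore proposed giving each client $v$ a radius $r(v)$ and requiring a center within that distance. Mahabadi and Vakilian [MV20] combined this requirement with the $\ell_p$ objective, which is $k$-Median for $p=1$ and $k$-Means for $p=2$. An $(\alpha,\beta)$-approximation may stretch the radii by a factor $\alpha$, and pays at most $\beta$ times the cost of the best fair solution.

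The main theorem of Chakrabarty and Negahbani [CN21, Theorem 1] asserts an $(8,2^{1+2/p})$-approximation for arbitrary radii and every integer $p\ge1$. Its stated running time is LP solving time plus $\tilde O(n^2)$, and $\tilde O(kn^4)$ overall.

### 1.1 Our Contributions

Our aim was a simpler proof of that theorem. **We do not prove it as stated, because as stated it implies P = NP.**

**Result 1.** For every sufficiently large fixed $p$, no polynomial-time algorithm achieves the cost factor $2^{1+2/p}$, with any fairness factor, unless P = NP.

The gap in [CN21] is in the proof of its Lemma 4. A client travels to a representative and then, possibly, on to a second representative. The proof bounds the total $p$-th power cost of each leg by $2^{p+1}$ times the LP value, and adds the two bounds to get $2^{p+2}$. This uses $(a+b)^p\le a^p+b^p$, which fails for $p>1$. Combining the same two bounds by Minkowski's inequality gives $2^{2+1/p}$ for the norm. We give a short proof of this corrected guarantee.

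**Result 2.** There is an $(8,2^{2+1/p})$-approximation that runs in LP solving time plus $O(n^2)$, and in $O(n^4\log n)$ time overall. In particular, Fair-$k$-Median has an $(8,8)$-approximation.

Thus we recover the theorem of [CN21] in full for $p=1$, and we recover its fairness and time bounds for all $p$. For small $p\ge2$ we neither prove nor refute its cost bound. In particular, for Fair-$k$-Means we obtain $(8,4\sqrt2)$ rather than $(8,4)$.

**What is simpler.** The rounding in [CN21] changes the fractional solution in three successive loops. It gathers mass on representatives, caps that mass at one, and makes it half-integral, and the analysis follows the solution through each loop. We build none of these intermediate solutions. We measure how much mass each of a family of disjoint balls lacks, and one averaging inequality (Lemma 2) replaces the three loops. The argument also tolerates $k+\frac12$ fractional centers at no loss, so the LP need not be solved exactly.

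**What is borrowed.** The plan of filtering, ranking representatives by closing cost, and two-coloring nearest neighbors is due to Charikar, Guha, Tardos and Shmoys [CGST99]. Balls reaching halfway to the nearest representative appear in Charikar and Li [CL12]. The filtering radius and the argument for the fairness factor 8 are from [CN21]. We reprove everything we use from these papers.

### 1.2 Other related work

The filtering routine goes back to Hochbaum and Shmoys [HS85] and Plesník [Ple87]. Alamdari and Shmoys [AS17] give a $(4,8)$-approximation for $p=1$ when all radii are equal. Through facility location under a matroid constraint, Vakilian and Yalçıner [VY22] obtain $(3,16+\varepsilon)$ for all $p$ and $(3,7.081+\varepsilon)$ for $p=1$. Dabas, Khuller and Maiti [DKM26] treat the version with opening costs.

Without fairness, Byrka et al. [BGH+26] approximate the sum of $p$-th powers within $(3^p+1)/2+\varepsilon$. This is below $2^{p+2}$ exactly when $p\le5$, so a lower bound like ours cannot be expected for those $p$.

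Hardness of order $3^p$ is known when centers must come from a separate set of facilities (see [BGH+26]). It does not apply here, because any client may be opened. Anand and Lee [AL24] study this distinction for $p=1$ and consider incidence graphs of hypergraphs, as we do. We know of no earlier lower bound beyond a constant times $2^p$ when every point may be opened.

## 2 Preliminaries

**Definition (Fair-$(p,k)$-Clustering).** We are given an $n$-point metric space $(X,d)$, radii $r(v)\ge0$, and integers $p,k\ge1$. A set $T\subseteq X$ with $|T|\le k$ is *fair* if $d(v,T)\le r(v)$ for all $v$. Its *cost* is $\big(\sum_v d(v,T)^p\big)^{1/p}$. We assume that a fair set exists, and write $\mathrm{opt}$ for the least cost of one. An $(\alpha,\beta)$-approximation returns at most $k$ centers with $d(v,T)\le\alpha r(v)$ for all $v$ and cost at most $\beta\,\mathrm{opt}$.

**Theorem 1.** There is a deterministic $(8,2^{2+1/p})$-approximation for Fair-$(p,k)$-Clustering. It runs in LP solving time plus $O(n^2)$, and can be implemented in $O(n^4\log n)$ time overall.

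**Theorem 2.** For every $c\ge1$ there is a $p_0$ such that, for each fixed integer $p\ge p_0$, it is NP-hard to find at most $k$ centers with $\sum_v d(v,T)^p\le c\,2^p\,\mathrm{opt}^p$. This holds even when every radius is at least the diameter of $X$.

Taking $c=4$ gives Result 1. The running times in Theorem 1 count operations on real numbers at unit cost.

Write $B(v,t)=\{u:d(v,u)<t\}$ for the open ball, and $y(U)=\sum_{u\in U}y_u$. The standard relaxation minimizes $\sum_v C_v$, where $C_v=\sum_u d(v,u)^p x_{vu}$, subject to

$$\sum_u x_{vu}=1,\qquad 0\le x_{vu}\le y_u,\qquad x_{vu}=0\ \text{ if }d(v,u)>r(v),\qquad y(X)\le k.$$

Call $(x,y)$ *good* if it satisfies the first three constraints, $y(X)\le k+\frac12$, and $\sum_vC_v\le\mathrm{opt}^p$. Every optimal LP solution is good.

**Fact 1.** Let $(x,y)$ be good and $v\in X$.

- (a) If $U$ contains every point at distance at most $r(v)$ from $v$, then $y(U)\ge1$.
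- (b) For $t>0$, we have $1-y(B(v,t))\le C_v/t^p$.

*Proof.* For any set $U$, we have $1-y(U)\le\sum_{u\notin U}x_{vu}$. In (a) this sum is zero. In (b) Markov's inequality bounds it by $C_v/t^p$. ∎

**Algorithm 1: Filter$(R)$.** Start with $S=\emptyset$ and scan the points $v$ in nondecreasing order of $R(v)$. If some $u\in S$ has $d(u,v)\le2R(v)$, add $v$ to $D(u)$ for one such $u$. Otherwise add $v$ to $S$ and set $D(v)=\{v\}$.

The members of $S$ are called *representatives*. The next fact is immediate from the order of the scan.

**Fact 2.** The sets $D(u)$ partition $X$. If $v\in D(u)$, then $R(u)\le R(v)$ and $d(u,v)\le2R(v)$. Distinct $u,u'\in S$ satisfy $d(u,u')>2R(u)$.

**Fact 3.** Any set $S$ of at least two points can be two-colored in $O(|S|^2)$ time so that every $u\in S$ has a nearest point of $S\setminus\{u\}$ in the opposite color.

*Proof.* Properly two-color a minimum spanning tree of $S$. Let $u'$ be a point nearest to $u$. The first edge of the tree path from $u$ to $u'$ has length at most $d(u,u')$, since otherwise exchanging it for $uu'$ would shorten the tree. So the other end of that edge is also nearest to $u$. ∎

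## 3 Algorithm for the Fair-$(p,k)$-Clustering problem

Filtering serves every client well, but may open $m$ centers too many. In that case, disjoint balls around the representatives must lack about $m$ units of LP mass in total. The LP has already paid for this missing mass, and that payment covers the cost of closing $m$ representatives.

**Algorithm 2.** The input is a good pair $(x,y)$.

1. Run Filter with $R(v)=\min\{r(v),(2C_v)^{1/p}\}$. Let $m=|S|-k$. If $m\le0$, return $S$.
2. For $u\in S$, set
$$h_u=\tfrac12\,d(u,S\setminus\{u\}),\qquad z_u=1-y(B(u,h_u)),\qquad w_u=|D(u)|\,h_u^p .$$
3. Let $J$ consist of the $2m-1$ members of $L=\{u\in S:z_u>0\}$ with the smallest $w_u$.
4. Color $S$ as in Fact 3, and let $I$ be the larger color class within $J$. Return $T=S\setminus I$.

**Lemma 1.** Let $u\in L$. Then $h_u\le3r(v)$ for every $v\in D(u)$, and $2z_uh_u^p\le R(u)^p<h_u^p$.

*Proof.* Let $v\in D(u)$, so that $d(u,v)\le2r(v)$. If $h_u>3r(v)$, then $B(u,h_u)$ contains every point within $r(v)$ of $v$. Fact 1(a) would then give $z_u\le0$, a contradiction.

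Fact 1(a), applied to $u$ itself, also gives $h_u\le r(u)$. By Fact 2, $R(u)<h_u$. Hence $R(u)<r(u)$, which means $R(u)^p=2C_u$. Now apply Fact 1(b) with $t=h_u$. ∎

**Lemma 2.** We have $|L|\ge2m-1$, so Step 3 is well defined. Moreover, $\sum_{u\in J}w_u\le\sum_{v\in X}R(v)^p$.

*Proof.* The balls $B(u,h_u)$ are disjoint, because $h_u+h_{u'}\le d(u,u')$. Therefore

$$\sum_{u\in L}2z_u\ \ge\ \sum_{u\in S}2z_u\ \ge\ 2\big(|S|-y(X)\big)\ \ge\ 2m-1 .$$

By Lemma 1, each $2z_u$ with $u\in L$ lies in $(0,1)$, so $|L|\ge2m-1$. Among all coefficient vectors in $[0,1]^L$ with sum at least $2m-1$, the indicator of the $2m-1$ cheapest elements has the least total weight. Using Lemma 1 and then Fact 2,

$$\sum_{u\in J}w_u\ \le\ \sum_{u\in L}2z_uw_u\ \le\ \sum_{u\in L}|D(u)|\,R(u)^p\ \le\ \sum_{v\in X}R(v)^p. \qquad ∎$$

**Proof of Theorem 1.** If Step 1 returns, put $I=\emptyset$. Otherwise $|I|\ge m$. In both cases $|T|\le k$.

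Every $u\in I$ has a representative of the opposite color at distance $2h_u$, and that representative is in $T$. So for $v\in D(u)$,

$$d(v,T)\le\begin{cases}2R(v)&\text{if }u\notin I,\\ 2R(v)+2h_u&\text{if }u\in I.\end{cases}$$

By Lemma 1, this is at most $2r(v)+6r(v)=8r(v)$. By Minkowski's inequality and Lemma 2, the cost of $T$ is at most

$$2\Big(\sum_vR(v)^p\Big)^{1/p}+2\Big(\sum_{u\in I}w_u\Big)^{1/p}\le4\Big(\sum_vR(v)^p\Big)^{1/p}\le4\Big(2\sum_vC_v\Big)^{1/p}\le2^{2+1/p}\,\mathrm{opt}.$$

Each step of Algorithm 2 takes $O(n^2)$ time. Lemma 3 below gives the overall bound. ∎

**Lemma 3.** A good pair can be found in $O(n^4\log n)$ time.

*Proof.* Let $P$ be the set of $y\in[0,2]^X$ with $y(X)\le k+\frac12$ and with mass at least one within distance $r(v)$ of each $v$. For $y\in P$, the best $x$ assigns each client to its nearest unit of mass. Its LP value is

$$\Phi(y)=\sum_v\ \max_{s\ge0}\Big(s-\sum_uy_u\max\{s-d(v,u)^p,0\}\Big),$$

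where the maximum for $v$ is attained at the $p$-th power of the largest distance that $v$ uses. Thus $\Phi$ is convex and nonincreasing. After the distances are sorted once, membership in $P$, the value of $\Phi$ and a subgradient each take $O(n^2)$ time.

Let $y^*$ be the indicator vector of an optimal fair set. The cube $y^*+[0,\frac1{2n}]^X$ lies in $P$, and $\Phi\le\mathrm{opt}^p$ on it.

Run the central-cut ellipsoid method [GLS88], starting from the ball circumscribing $[0,2]^X$. If the current center is outside $P$, cut with a violated constraint. Otherwise record the center and cut with a subgradient, stopping if the subgradient is zero. The cube stays inside the ellipsoid until a center with $\Phi\le\mathrm{opt}^p$ is recorded.

Each step takes $O(n^2)$ time and multiplies the volume by at most $e^{-1/(2n+2)}$. The initial volume is $n^{O(n)}$ times that of the cube. So after $O(n^2\log n)$ steps, the best recorded center, with its best $x$, is good. ∎

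**Remark.** The constant of [CN21] is attainable if extra centers are allowed, by standard filtering [LV92]. Take an optimal LP solution and run Filter with $R(v)=\min\{r(v),(4C_v)^{1/p}\}$. As in Lemma 1, every $z_u$ is at most $1/4$, so $|S|\le4k/3$. Since $d(v,S)\le2R(v)$, the set $S$ has fairness factor $2$ and cost at most $2^{1+2/p}\,\mathrm{opt}$.

## 4 Hardness of the original constant

This section proves Theorem 2. It is not needed for Theorem 1. We use one external result, due to Dinur, Guruswami, Khot and Regev. The degree bound is given by Guruswami and Lee [GL15, Section 2 and appendix].

**Theorem 3 ([DGKR05, GL15]).** For every integer $q\ge3$ and every $\varepsilon>0$ there is a $\Delta$ such that the following is NP-hard. Given a $q$-uniform hypergraph with $N$ vertices and maximum degree at most $\Delta$, distinguish whether it has a vertex cover of size at most $(1+\varepsilon)N/(q-1)$, or all its vertex covers have size at least $(1-\varepsilon)N$.

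Both cases are preserved by taking disjoint copies of the hypergraph. We may assume the edge set $E$ is nonempty. Applying the theorem with $\varepsilon/2$ gives a constant $\eta=\eta(q,\varepsilon)>0$ for which the two cases imply the following.

- **Yes:** some vertex cover has size at most $(1+\varepsilon)N/(q-1)$.
- **No:** every set of at most $(1-\varepsilon)N$ vertices is disjoint from at least $\eta|E|$ edges.

To see the second statement, add one vertex from each missed edge to obtain a cover. This shows that at least $\varepsilon N/2\ge\varepsilon|E|/(2\Delta)$ edges are missed.

The reduction uses "big" and "small" clients. In the No case, the big clients can be served only if many centers are placed on big clients. A constant fraction of the small clients then travel $1+\rho$, whereas in the Yes case almost all of them travel $\rho$.

**Parameters.** Choose the constants in this order.

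1. Let $\eta'=\eta(3,1/10)$, and fix an integer $t\ge3$ with $\eta'\sqrt t>10c$.
2. Let $q=60t$ and $\eta=\eta(q,1/q)$.
3. Let $p$ be any integer large enough that $t^{-1/p}\ge3/4$ and $\eta\,(5/4)^p>5c$.
4. Fix a rational $\rho$ with $1/t\le\rho^p\le2/t$. Then $3/4\le\rho<1$.

**The instance.** From one SAT formula, produce a $q$-uniform hypergraph $(V,E)$ with $\varepsilon=1/q$ and a $3$-uniform hypergraph $(V',E')$ with $\varepsilon=1/10$. Either both are Yes instances or both are No instances. Write $N=|V|$ and $N'=|V'|$. By taking disjoint copies, arrange that $N'=20N/q^2$.

Compute a maximal matching $M\subseteq E$, and split each $e\in M$ into $t$ blocks of $60$ vertices. Let $\mathcal A$ be the family of the $t|M|$ sets obtained by deleting one block from one edge of $M$. Put $W=3^p(N+N')\,|E|\,|M|\,|E'|$. The set $X$ consists of:

- the vertices in $V\cup V'$;
- $W$ *big clients*, divided equally among the edges $e\in E$, each linked at length $1$ to every vertex of its edge;
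- $tW$ *small clients*, divided equally among the pairs $(A,f)\in\mathcal A\times E'$, each linked at length $\rho$ to every vertex of $A$ and at length $1$ to every vertex of $f$.

Let $d$ be the shortest-path metric truncated at $3$. Set every radius to $3$, and let

$$k=\Big\lfloor\frac{(1+1/q)N}{q-1}+0.55\,N'\Big\rfloor .$$

For fixed $p$, the construction takes polynomial time.

**Lemma 4.** In the Yes case, $\mathrm{opt}^p\le5W$.

*Proof.* Open the two vertex covers, which together have at most $k$ points. The vertices contribute at most $3^p(N+N')\le W$ to the sum of $p$-th powers. The big clients contribute at most $W$.

Each $e\in M$ contains an open vertex, and that vertex lies in all but one of the $t$ sets of $\mathcal A$ obtained from $e$. So at most $W$ small clients have no open vertex in their set $A$. Each of these pays at most $1$, through its edge $f$. The remaining small clients pay at most $tW\rho^p\le2W$ in total. ∎

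**Lemma 5.** In the No case, every $T\subseteq X$ with $|T|\le k$ has $\sum_vd(v,T)^p>5c\,2^pW$.

*Proof.* For $a\in X$, let $\Gamma(a)$ be the set of vertices of $V$ that are equal or linked to $a$. Its size is $q$ for a big client, $q-60$ for a small client, $1$ for a vertex of $V$, and $0$ for a vertex of $V'$. Let $K=\bigcup_{a\in T}\Gamma(a)$.

*Case 1: $|K|\le(1-1/q)N$.* At least $\eta W$ big clients have an edge disjoint from $K$. No point of $T$ is within two links of such a client. Its first link has length $1$, so its distance to $T$ is at least $1+2\rho\ge5/2$. These clients contribute at least $\eta W(5/2)^p>5c\,2^pW$.

*Case 2: $|K|>(1-1/q)N$.* Then

$$\sum_{a\in T}\big(q-|\Gamma(a)|\big)\le qk-|K|\le\Big(\frac2{q-1}+\frac{12}q\Big)N\le\frac{15N}q. \tag{1}$$

Every term on the left is nonnegative. We draw two consequences.

First, each point of $T\cap V'$ contributes $q$ to (1). Hence $|T\cap V'|\le15N/q^2=0.75N'$, and at least an $\eta'$ fraction of the edges $f\in E'$ are disjoint from $T$.

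Second, let $T_0$ consist of the points of $T$ that are small clients or vertices of $V$. Each contributes at least $60$ to (1), so $|T_0|\le N/(4q)$. For $a\in T_0$, the set $\Gamma(a)$ meets at most one edge of $M$. The vertices of the maximal matching $M$ form a vertex cover, so $q|M|>(1-1/q)N\ge N/2$. Hence at least half the edges of $M$ meet no $\Gamma(a)$ with $a\in T_0$. Call these edges *untouched*.

It follows that at least $\eta'tW/2$ small clients have $A$ inside an untouched edge and $f$ disjoint from $T$. Consider one such client. Neither it nor any of its neighbors is in $T$. A path of two links of length $\rho$ ends at a small client whose set meets $A$, and no such client is in $T$. Every other path with at least two links has length at least $\min\{1+\rho,3\rho\}=1+\rho$.

So each of these clients is at distance at least $1+\rho\ge2\sqrt\rho$ from $T$. Together they contribute at least

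$$\frac{\eta'tW}2\cdot2^p\rho^{p/2}\ \ge\ \frac{\eta'\sqrt t}2\cdot2^pW\ >\ 5c\,2^pW. \qquad ∎$$

**Proof of Theorem 2.** Suppose an algorithm returns at most $k$ centers whose sum of $p$-th powers is at most $c\,2^p\,\mathrm{opt}^p$. By Lemma 4, this sum is at most $5c\,2^pW$ in the Yes case. By Lemma 5, it is larger than $5c\,2^pW$ in the No case. The algorithm therefore decides SAT. ∎
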